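\documentclass[english]{amsart}
\usepackage{babel,amsmath,amssymb}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\mult}{\operatorname{mult}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
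\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{Nef del Pezzo manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\ge 3$ whose anticanonical bundle can be written as
\[-K_X=(n-1)H.\]
If $H$ is ample, $X$ is a del Pezzo manifold and appears in the list of Iskovskikh and Fujita. Jahnke and Peternell \cite{JP} weakened ample to big and nef, and described the resulting {\it almost del Pezzo manifolds} through their Mori contractions. Kuznetsov and Prokhorov \cite{KP} allowed terminal singularities and, for $H$ big and nef with small anticanonical morphism, gave a classification up to flops by Dynkin types.

\medskip\noindent
In this paper we remove the bigness assumption. We call $X$ a {\it nef del Pezzo manifold} if $H$ is nef and not numerically trivial. Our first result, Theorem~\ref{main}, describes all these manifolds biregularly, with necessary and sufficient conditions in each case. It applies as well to $\bQ$-factorial terminal varieties, hence to canonical singularities after a crepant modification, and it extends to compact K\"ahler manifolds (Theorem~\ref{kahler}).

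\medskip\noindent
Our second result, Theorem~\ref{def}, determines the deformation classes of rationally connected nef del Pezzo manifolds. Their numbers are as follows.
\[
\begin{array}{c|cccc}
 & n=3 & n=4,5 & n=6 & n\ge 7\\ \hline
H^n>0 & 189 & 188 & 183 & 178\\
H^n=0 & 65 & 65 & 64 & 63\\ \hline
\text{total} & 254 & 253 & 247 & 241
\end{array}
\]
The cohomology ring, with its orientation and the class $c_1$, is a complete invariant. The first row counts the almost del Pezzo manifolds of \cite{JP}; to our knowledge it is also new.

\medskip\noindent
When $H^n=0$, the bundle $H$ is usually not semiample. There is then no anticanonical model to which Fujita's theory could be applied, and the base locus of $|H|$ may even be a surface. Previous work on this case mostly concerns threefolds. Continuing \cite{BP}, Xie \cite{Xi1,Xi2} studied rationally connected threefolds with $-K_X$ nef but not semiample. If $|-K_X|$ has no fixed part, such a threefold is shown in \cite{Xi1} to have index two and to be a quadric bundle, a $\bP_1$-bundle or a blow-up of specified shape; the converse is proved for sufficiently general members. In higher dimension, Coskun and Prendergast-Smith \cite{CP} studied examples with spanned $H$, obtained by blowing up del Pezzo manifolds. Ohno \cite{Oh} treated nef bundles with $c_1=3$ on projective spaces. Over $\bP_2$, the bundles of degree zero in our Theorem~\ref{bundles} correspond to his cases (15)--(17).

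\medskip\noindent
We take from \cite{JP} the division into projective bundles, quadric bundles and blow-ups. The main difficulty lies in the first case and is dealt with in section 3, where we determine all nef vector bundles with anticanonical determinant on all rational surfaces. Section 4 contains the biregular classification, and section 5 the classification up to deformation.

\section{Preliminaries}

We work over $\bC$, and $\bP(\sF)$ is the space of one-dimensional quotients of $\sF$. A {\it nef del Pezzo variety} is a projective variety $X$ of dimension $n\ge3$ with canonical singularities, together with a nef line bundle $H\not\equiv0$ such that $-K_X=(n-1)H$. Its {\it degree} is $d=H^n\ge0$. It is {\it almost del Pezzo} if $d\ge1$, and {\it del Pezzo} if $H$ is ample.

We need the following known facts. The statements on $|H|$ are obtained by pulling back from the anticanonical model; see \cite[section 2]{JP} and the proof of \cite[Proposition 2.2]{KP}.

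\begin{theorem}[\cite{Fu}, \cite{Zh}]\label{known}
An almost del Pezzo variety is rationally connected and has $h^0(H)=n+d-1$. If $d\ge2$, then $H$ is spanned. If $d=1$, the base scheme of $|H|$ is one reduced point $x_0$ in the smooth locus.

Del Pezzo manifolds with Picard number one exist precisely for $1\le d\le4$, for $d=5$ and $n\le6$, and for $d=8$ and $n=3$. For each such pair $(n,d)$ they form one irreducible family.
\end{theorem}

By \cite[Corollary 1.4.3]{BCHM}, a nef del Pezzo variety has a crepant modification with $\bQ$-factorial terminal singularities, and this is again nef del Pezzo. Its canonical bundle is not nef, so it has a Mori contraction. The next statement is familiar when $H$ is big (\cite{JP}, \cite{KP}). We include the argument to show that bigness plays no role.

\begin{proposition}\label{mori}
Let $X$ be a $\bQ$-factorial terminal nef del Pezzo variety and $\phi\colon X\to Y$ the contraction of a $K_X$-negative extremal ray. Then $Y$ is a point, or one of the following holds.
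\begin{enumerate}
\item[(A)] $Y$ is a smooth surface and $(X,H)=(\bP(\sF),\sO(1))$, where $\sF$ is a vector bundle of rank $n-1$ with $\det\sF=-K_Y$.
\item[(B)] $Y$ is a smooth curve, $\sE=\phi_*H$ has rank $n+1$, and $H$ embeds $X$ in $\bP(\sE)$ as a divisor of relative degree two.
\item[(C)] $\phi$ is the blow-up of a smooth point. If $E$ is the exceptional divisor, then $H=\phi^*H_Y-E$ and $-K_Y=(n-1)H_Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a sufficiently ample $A$ on $Y$, the bundle $L=H+\phi^*A$ is ample, and $K_X+(n-1)L$ is a supporting divisor of $\phi$. If $\phi$ is birational, it is the weighted blow-up of a smooth point with weights $(1,1,b,\dots,b)$, by \cite[Theorem 1.1]{AT}. As $X$ is Gorenstein, $b=1$. Then $H|_E=\sO(1)$, and (C) follows.

Suppose $0<\dim Y<n$. By the Kobayashi--Ochiai theorem \cite[3.1.6]{BS}, either $\dim Y=2$ and the general fiber is $(\bP_{n-2},\sO(1))$, or $\dim Y=1$ and the general fiber is a normal quadric.

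In the first case no divisor is mapped to a point, because $X$ is $\bQ$-factorial and $\phi$ is extremal. So $\phi$ is equidimensional, and hence a projective bundle by \cite[Proposition 4.10]{AD}. The surface $Y$ is then terminal, that is, smooth. The canonical bundle formula gives $\det\sF=-K_Y$.

In the second case the fibers have dimension less than $n$, so $H$ is $\phi$-spanned by \cite[Theorem 5.1]{AW}. Thus $X$ is the normalization of a divisor $\{q=0\}\subset\bP(\sE)$ of relative degree two. If this divisor were not normal, it would be singular along a hyperplane $\{x=t=0\}$ of some fiber, where $t$ is a local parameter on $Y$. Then $q=ux^2+tx\ell+t^2q'$ with a unit $u$. So $x/t$ would be integral and define a local section of $\phi_*H$ not lying in $\sE$, which is absurd.
\end{proof}

A coherent sheaf is called nef if, after pull-back to any smooth projective curve, all its invertible quotients have non-negative degree. Quotients and extensions of nef sheaves are nef. We use the following facts from \cite[section 1]{DPS}. Exterior powers of nef vector bundles are nef. A non-zero map from a nef vector bundle to $\sO$ is surjective. A nef vector bundle with $c_1\equiv0$ is {\it numerically flat}, i.e.\ its dual is nef too; hence its non-zero sections have no zeros. On a rational surface a numerically flat bundle is trivial.

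\section{Nef bundles on rational surfaces}

In this section $Y$ is a smooth projective rational surface, $K=K_Y$, and $\sF$ is a vector bundle of rank $r\ge2$ with $\det\sF=-K$. Put $X=\bP(\sF)$, $H=\sO_X(1)$ and $n=r+1$, so that $-K_X=(n-1)H$. With $e=K^2$ and $c=c_2(\sF)$ we have
\[d=H^n=e-c,\qquad \chi(\sF)=r+d.\]
Anticanonical curves are allowed to be reducible and non-reduced.

\begin{theorem}\label{bundles}
The bundle $\sF$ is nef if and only if one of the following holds.
\begin{enumerate}
\item[(I)] There are a curve $C\in|-K|$, a nef line bundle $\sL$ on $C$ and an exact sequence
\[0\lra\sO_Y^r\lra\sF\lra\sL\lra0.\]
In this case $d=\deg\sL$.
\item[(II)] There is a non-split exact sequence
\[0\lra\sG\lra\sF\lra\sO_Y\lra0,\]
where $\sG$ is the cokernel of a nowhere vanishing map $\sO_Y(K)\to\sO_Y^r$. In this case $d=0$.
\end{enumerate}
If $\sF$ is nef and $d=0$, then either $h^0(\sF)=r$ and $\sF$ is not spanned, or $h^0(\sF)=r+1$ and $\sF$ is spanned.
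\end{theorem}

We need two lemmas. The first is the usual cutting argument from excess intersection theory.

\begin{lemma}\label{null}
Let $H$ be a nef line bundle with $H^n=0$ on a projective variety of dimension $n$. If $Z$ is an irreducible component of the common zero set of some sections of $H$, then $H^{\dim Z}\cdot Z=0$.
\end{lemma}

\begin{proof}
Let $Z'\supset Z$ be minimal among the irreducible subvarieties containing $Z$ with $H^{\dim Z'}\cdot Z'=0$. If $Z'\ne Z$, one of the sections does not vanish identically on $Z'$. Its zero divisor on $Z'$ has $H$-degree zero. Since $H$ is nef, so has each of its components. One of these contains $Z$, contrary to minimality.
\end{proof}

A curve $C\in|-K|$ has $\omega_C=\sO_C$ and $\chi(\sO_C)=0$. Moreover $h^0(\sO_C)=1$, because $H^1(Y,K)=0$. For a divisor $0<D<C$ we have $h^1(\sO_D)=h^0(K+D)=0$, so that
\begin{equation}\label{sub}
\chi(\sO_D)\ge1.
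\end{equation}
For a sheaf $\sS$ on $C$, let $[\sS]$ be its associated $1$-cycle.

\begin{lemma}\label{generic}
Let $C\in|-K|$ and let $\sL$ be a nef coherent $\sO_C$-module with $[\sL]=C$ and $H^0(\sL)=H^1(\sL)=0$. Then $\sL$ is invertible on $C$ outside a finite set.
\end{lemma}

\begin{proof}
Every quotient of $\sL$ has $H^1=0$, hence $\chi\ge0$. Among the non-zero quotients with $\chi=0$ choose one, $\sS$, with minimal cycle. Then $H^0(\sS)=0$, so $\sS$ has no non-zero subsheaf of finite length. By minimality,
\begin{equation}\label{stable}
\chi(\sS')<0\quad\text{for every subsheaf } 0\ne\sS'\subsetneq\sS .
\end{equation}

Pick a point $y$ in the support of $\sS$, and let $\sK$ be the kernel of a surjection $\sS\to\bC_y$. Since $\chi(\sK)=-1$, Serre duality on $C$ gives a non-zero map $u\colon\sK\to\sO_C$. Its image is the ideal of a subscheme $Z\subsetneq C$. If $Z$ were empty, $\ker u$ would have finite length, as $[\sK]\le C$. Then $\sK\simeq\sO_C$, contradicting $H^0(\sS)=0$. So $Z\neq\emptyset$.

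Let $D<C$ be the divisorial part of $Z$. By \eqref{sub} we have $\chi(\sO_Z)\ge1$, and in case of equality either $D=0$ or $Z=D$. Now
\[\chi(\ker u)=\chi(\sO_Z)-1\ge0,\]
so \eqref{stable} forces $\ker u=0$ and $\chi(\sO_Z)=1$. In particular $[\sS]=C-D$, and $D$ does not depend on $y$.

Suppose $D\ne0$. Then $\sK\simeq\sO_{C-D}(-D)$, so away from $y$ the sheaf $\sS$ is a line bundle on $C-D$. As $y$ was arbitrary, it is a line bundle on all of $C-D$. Being nef, it satisfies $\chi(\sS)\ge\chi(\sO_{C-D})\ge1$, a contradiction. Hence $D=0$. Then $[\sS]=[\sL]$, and the sheaves $\sL$, $\sS$, $\sK$ and $\sO_C$ are isomorphic outside a finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundles}]
In both cases $\sF$ is an extension of nef sheaves, hence nef, and the value of $d$ follows from $\chi(\sF)=r+d$. Assume conversely that $\sF$ is nef.

We start with an observation. Let $\sO_Y^r\to\sF$ be injective with cokernel $\sL$, and let $C\in|-K|$ be the zero divisor of its determinant. Then $\sL$ is a nef $\sO_C$-module with $[\sL]=C$, and $\bP(\sL)\subset X$ is the zero scheme of the corresponding $r$ sections of $H$. If $\bP(\sL)\to Y$ has finite fibers, then $\sL$ is locally generated by one element. Its Fitting ideal being the ideal of $C$, it is then invertible on $C$, and (I) holds.

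Suppose $d\ge1$. By Theorem~\ref{known} and Bertini, $r$ general sections of $H$ cut out a smooth curve. Its canonical bundle is trivial, so it contains no line. The observation gives (I).

From now on let $d=0$. Since $-K$ is nef and non-zero, $K$ is negative on ample curves. Hence $H^2(\sF)=\operatorname{Hom}(\sF,\sO_Y(K))^*=0$ and $h^0(\sF)\ge r$. Consider the evaluation map $H^0(\sF)\otimes\sO_Y\to\sF$.

\medskip\noindent{\bf (1) The evaluation map is injective.}
Then $h^0(\sF)=r$ and $h^1(\sF)=0$, so the cokernel $\sL$ has no cohomology. By Lemma~\ref{generic}, only finitely many fibers of $\bP(\sL)\to Y$ have positive dimension. Such a fiber would therefore be an irreducible component of $\bP(\sL)$. But it is a linear space of $H$-degree one, which Lemma~\ref{null} excludes. So (I) holds, and $\sF$ is not spanned.

\medskip\noindent{\bf (2) The evaluation map is not injective.}
Choose $V\subset H^0(\sF)$ of minimal dimension $m+1$ such that $V\otimes\sO_Y\to\sF$ is not injective. Then $1\le m\le r$, the image $\sG$ has rank $m$, and the kernel is a line bundle:
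\[0\lra\sO_Y(-A)\stackrel{f}{\lra}V\otimes\sO_Y\lra\sG\lra0.\]
As $\sG$ is torsion free, $f$ has only finitely many zeros. By minimality its $m+1$ components are linearly independent, so $A$ is effective and non-zero. Put $\sQ=\sF/\sG$.

For $y\in Y$ let $R_y\subset V$ be the space of sections vanishing at $y$, and let $\Sigma\subsetneq Y$ be the closed set where $\dim R_y\ge2$. For $y\notin\Sigma$, the map $V\otimes\sO_Y\to\sF$ has constant rank near $y$, so $f(y)\ne0$ spans $R_y$.

Let $W\subset V$ be a general hyperplane and $\Gamma\in|A|$ the zero divisor of the induced map $\sO_Y(-A)\to(V/W)\otimes\sO_Y$. No component of $\Gamma$ lies in $\Sigma$. Let $\nu\colon\tilde\Gamma\to Y$ be the normalization of a component, and let $\sN$ be the cokernel of $W\otimes\sO_{\tilde\Gamma}\to\nu^*\sF$ modulo torsion. This is a nef bundle of rank $r-m+1$.

Over a point $y\notin\Sigma$, the common zero set of $W$ in $X$ has fiber $\bP_{r-m}$ if $y\in\Gamma$, and $\bP_{r-m-1}$ (empty for $m=r$) otherwise. So over $Y\setminus\Sigma$ it has dimension $r-m+1$, and $\bP(\sN)$ maps birationally onto one of its irreducible components. Lemma~\ref{null} yields
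\[\deg\sN=0.\]
Thus $\sN$ is numerically flat. Every $\sigma\in V\setminus W$ induces a non-zero section of $\sN$, because $R_y\subset W$ at a general point $y$ of the component. This section has no zeros. It follows that
\[R_y\subset W\quad\text{for all } y\in\Gamma.\]
On the other hand, the hyperplanes containing $R_y$ for some $y\in\Sigma$ form a family of dimension at most $1+(m-2)<m$. Since $W$ is general, $\Gamma\cap\Sigma=\emptyset$. A zero of $f$ would lie in this intersection, so $f$ has no zeros, and $\sG$ is a vector bundle with determinant $A$. We also obtain exact sequences
\[0\lra\sO_{\tilde\Gamma}\stackrel{\sigma}{\lra}\sN\lra\nu^*\sQ\lra0\]
for all components of $\Gamma$. As $c_1(\sQ)=-K-A$, they show that $(K+A)\cdot A=0$.

Riemann--Roch now gives $\chi(K+A)=1$, while $h^2(K+A)=h^0(-A)=0$. Hence $h^0(K+A)\ne0$. The wedge product with $\det\sG$ is a non-zero map
\[\textstyle\bigwedge^{r-m}\sF\lra\sO_Y(-K-A),\]
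surjective exactly where $\sG$ is a subbundle of $\sF$. Composing it with a non-zero section of $K+A$ gives a non-zero map from a nef bundle to $\sO_Y$, which must be surjective. Therefore $A=-K$, and $\sG$ is a subbundle everywhere. So $\sQ$ is a nef bundle with trivial determinant, and we have
\[0\lra\sG\lra\sF\lra\sO_Y^{r-m}\lra0,\qquad H^1(\sG)\simeq H^2(Y,K)=\bC.\]
After a change of basis in $\sO_Y^{r-m}$, this sequence splits over all summands with at most one exception. Add the split summands to $\sG$. If one summand is left, we are in case (II). Then $h^0(\sF)=r$ and $\sF$ is not spanned. Otherwise $\sF$ is the cokernel of a map $(f_0,\dots,f_r)\colon\sO_Y(K)\to\sO_Y^{r+1}$, say with $f_0\ne0$. Then $\sF$ is spanned and $h^0(\sF)=r+1$, and the last $r$ summands give (I) with $C=\{f_0=0\}$ and $\sL=\sO_C$.
\end{proof}

The bundles in (I) are produced by the familiar Lazarsfeld--Mukai construction. Dualizing gives
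\begin{equation}\label{dual}
0\lra\sF^*\lra\sO_Y^r\lra\sM\lra0,
\end{equation}
where $\sM=\sL^*\otimes\sO_C(-K)$ has degree $c$. Conversely, take a line bundle $\sM$ on a curve $C\in|-K|$ such that $\sM^*\otimes\sO_C(-K)$ is nef, and $r$ sections spanning $\sM$. Then \eqref{dual} defines a bundle as in (I).

\begin{corollary}\label{c2}
In case (I), either $c=0$ and $\sF=\sO_Y(-K)\oplus\sO_Y^{r-1}$, or $c\ge2$ and $H^1(\sM)=0$. For every nef $\sF$ we have $0\le c\le e$ and $c\ne1$.
\end{corollary}

\begin{proof}
Recall that $h^0(\sO_C)=1$. If $\sM\simeq\sO_C$, this gives the first alternative. It also shows that a non-zero map from the spanned bundle $\sM$ to $\sO_C$ is an isomorphism. So if $\sM\not\simeq\sO_C$, then $H^1(\sM)=0$ by duality, and $c=h^0(\sM)\ge2$. In case (II), $\sF$ has the Chern classes of $\sG\oplus\sO_Y$, which belongs to (I). Finally $c=e-d\le e$.
\end{proof}

\section{The biregular classification}

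For each of the three cases in Proposition~\ref{mori} we decide exactly when $H$ is nef.

\subsection*{Case A: $\bP_{n-2}$-bundles}

\begin{theorem}\label{A}
Let $\sF$ be a vector bundle of rank $r\ge2$ on a smooth projective surface $Y$, with $\det\sF=-K_Y$. Then $\sF$ is nef if and only if one of the following holds.
\begin{enumerate}
\item $Y$ is rational and $\sF$ is as in Theorem~\ref{bundles}, (I) or (II).
\item $K_Y\equiv0$ and $\sF$ is numerically flat.
\item $Y=\bP(\sV)\stackrel{p}{\to}B$, where $\sV$ is semistable of rank two on an elliptic curve $B$, and there is an exact sequence
\[0\lra\sO_Y(a)\otimes p^*\sW\lra\sF\lra p^*\sN\lra0.\]
Here $\sW$ is semistable of degree $-\deg\sV$, the pair $(a,\operatorname{rk}\sW)$ is $(2,1)$ or $(1,2)$, and $\sN$ is zero or semistable of degree $0$.
\end{enumerate}
In cases (2) and (3) the degree of $\bP(\sF)$ is zero.
\end{theorem}

\begin{proof}
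On $\bP(\sV)$ we have $-K_Y=\sO_Y(2)\otimes p^*\det\sV^*$, which is nef if and only if $\sV$ is semistable. In (3), the subbundle is numerically the twist of a semistable $\bQ$-twisted bundle of degree zero from $B$ by $-K_Y/\operatorname{rk}\sW$. So it is nef, and $\sF$ is nef too.

Conversely let $\sF$ be nef, with $Y$ irrational and $K_Y\not\equiv0$. Since $-K_Y$ is nef, $Y$ is birationally ruled and $K_Y^2\ge0$. Hence $Y=\bP(\sV)$ over an elliptic curve, with $\sV$ semistable. In particular $K_Y^2=0$ and $c_2(\sF)=-d\le0$.

Let $\sT$ be a torsion free sheaf on $Y$ which is trivial on the general fiber $l$ of $p$. Riemann--Roch gives
\[c_2(\sT)=-\chi(\sT(-1))=\operatorname{length}R^1p_*\sT(-1)\ge0.\]
If $c_2(\sT)=0$, the same inequality for $\sT^{**}$ shows that $\sT$ is locally free. By base change it is then trivial on every fiber, hence a pull-back from $B$.

The restriction $\sF|_l$ is $\sO(2)\oplus\sO^{r-1}$ or $\sO(1)^2\oplus\sO^{r-2}$. Its ample part defines a saturated, hence locally free, subsheaf $\sG\subset\sF$. The quotient $\sQ$ is nef, so $c_1(\sQ)\equiv bl$ with $b\ge0$. We get
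\[0\ge c_2(\sF)=c_2(\sG)+2b+c_2(\sQ).\]
If $\sG$ has rank one, $c_2(\sG)=0$. If it has rank two, then $c_1(\sG)^2=-4b$, so $c_2(\sG)=c_2(\sG(-1))-b$. In both cases the previous paragraph shows that $b=d=0$, that $\sQ=p^*\sN$, and that $\sG=\sO_Y(a)\otimes p^*\sW$ with $\deg\sW=-\deg\sV$. The bundle $\sN$ is nef of degree zero, hence semistable.

It remains to see that $\sW$ is semistable if its rank is two. Then $\sG\simeq\sG^*\otimes\det\sG$ is a quotient of $\bigwedge^{r-1}\sF\otimes\det\sQ^*$, so it is nef. A destabilizing quotient of $\sW$ would give an invertible quotient of $\sG$ of class $-\frac12K_Y-\varepsilon l$ with $\varepsilon>0$. This class has negative square, a contradiction.
\end{proof}

\subsection*{Case B: Quadric bundles}
Let $\sE$ be a bundle of rank $n+1$ on a smooth projective curve $B$ of genus $g$. Let $X\subset\bP(\sE)$ be a normal prime divisor defined by a quadratic form $q\in H^0(S^2\sE\otimes A)$ of generic rank $m\ge3$. We write $H$ for $\sO(1)$, also on $\bP(\sE)$, and $F$ for a fiber. By adjunction, $-K_X=(n-1)H$ means $A=-K_B-\det\sE$, which we assume. From $d=2\deg\sE+\deg A$ we find
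\[\deg\sE=d+2g-2,\qquad \deg A=4-4g-d.\]
If $B=\bP_1$, we denote by $\sE^-$ the quotient of $\sE$ by its summands of non-negative degree.

\begin{theorem}\label{B}
The bundle $H$ is nef on $X$ if and only if one of the following holds.
\begin{enumerate}
\item $B=\bP_1$ and $\sE^-=0$. Here $d\ge2$.
\item $B=\bP_1$, $\sE^-=\sO(-1)$ and $\bP(\sE^-)\not\subset X$. Here $d=1$ or $2$.
\item $B=\bP_1$, $\sE=\sO(-2)\oplus\sO^n$ and $\bP(\sE^-)\cap X=\emptyset$. Here $d=0$.
\item $B=\bP_1$, $\sE=\sO(-1)^2\oplus\sO^{n-1}$, and $X$ contains no line of either ruling of $\bP(\sE^-)=\bP_1\times\bP_1$. Here $d=0$.
\item $B$ is elliptic and $\sE$ is semistable of degree zero. Here $d=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g\ge1$ and assume $H$ nef. Let $\sE_0\subset\sE$ be the subbundle of rank $m$ with $q\in H^0(S^2\sE_0\otimes A)$. Then $\bP(\sE/\sE_0)\subset X$, so $\sE/\sE_0$ is nef and $\deg\sE_0\le\deg\sE$. The discriminant of $q$ on $\sE_0$ is non-zero, whence
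\begin{equation}\label{disc}
0\le2\deg\sE_0+m\deg A\le4(m-1)(1-g)-(m-2)d.
\end{equation}
Thus $g=1$ and $d=\deg\sE=\deg A=0$. If $\sE$ had a semistable quotient $\sE_1$ of negative degree, then $H^0(S^2\sE_1\otimes A)=0$, so $\bP(\sE_1)\subset X$ and $H$ would not be nef. This gives (5). Conversely, a semistable bundle of degree zero is nef.

Now let $B=\bP_1$. The base locus of $|H|$ is $X\cap\bP(\sE^-)$, and $H$ is nef if and only if it is nef on this set. In particular it is nef in cases (1)--(3). Suppose that $H$ is nef and that $\sE^-$ has rank $s>0$ and degree $-a$. Then $\bP(\sE^-)\not\subset X$, so
\begin{equation}\label{neg}
0\le H^{s-1}\cdot X\cdot\bP(\sE^-)=4-d-2a.
\end{equation}
Together with $d-2=\deg\sE\ge-a$ this gives $2-a\le d\le4-2a$. For $a=1$ we obtain (2). Otherwise $a=2$, $d=0$, and the other summands of $\sE$ are trivial. If $s=1$, equality in \eqref{neg} gives (3).

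If $s=2$, then $X$ cuts a curve of bidegree $(2,2)$ on $\bP_1\times\bP_1$, where $H=\sO(-1,1)$. This curve has total $H$-degree zero. So $H$ is nef if and only if each component has bidegree $(1,1)$ or $(2,2)$, which is the condition in (4).
\end{proof}

\subsection*{Case C: Blow-ups}
Let $(Y,H_Y)$ be an almost del Pezzo variety. We call a smooth point $p\in Y$ {\it admissible} if
\begin{enumerate}
\item[(a)] no irreducible curve $\Gamma$ with $H_Y\cdot\Gamma=0$ passes through $p$, and
\item[(b)] in case $H_Y^n=1$, no member of $|H_Y|$ is singular at $p$.
\end{enumerate}
Admissible points exist. If $H_Y^n\ge2$, a general point is admissible. If $H_Y^n=1$, the base point $x_0$ is admissible: the $n$ sections of $H_Y$ generate its maximal ideal, and an $H_Y$-trivial curve through $x_0$ would lie in the base locus.

\begin{theorem}\label{C}
Let $Y$ be a projective $n$-fold with canonical singularities and $-K_Y=(n-1)H_Y$ for a line bundle $H_Y$. Let $\phi\colon X\to Y$ be the blow-up of a smooth point $p$. Then $H=\phi^*H_Y-E$ is nef if and only if $Y$ is almost del Pezzo and $p$ is admissible.
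\end{theorem}

\begin{proof}
We have $H^n=H_Y^n-1$, and $H$ is ample on $E$. So $H$ is nef if and only if
\begin{equation}\label{sesh}
H_Y\cdot\Gamma\ge\mult_p\Gamma
\end{equation}
for all irreducible curves $\Gamma\subset Y$. If this holds, $Y$ is almost del Pezzo and (a) is satisfied. If moreover $H_Y^n=1$ and a member of $|H_Y|$ has multiplicity $\mu$ at $p$, then $0\le H^{n-1}\cdot(\phi^*H_Y-\mu E)=1-\mu$. This is (b).

Conversely let $p$ be admissible and $p\in\Gamma$. Inequality \eqref{sesh} is clear if some member of $|H_Y|$ contains $p$ but not $\Gamma$. For $H_Y^n\ge2$ such a member exists, since $H_Y$ is spanned and $H_Y\cdot\Gamma>0$. For $H_Y^n=1$, at least $n-1$ independent sections vanish at $p$, and by (b) their differentials at $p$ are independent. If they all vanish on $\Gamma$, then $\Gamma$ is smooth at $p$, and \eqref{sesh} follows from (a).
\end{proof}

\subsection*{The result}
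Repeated application of Proposition~\ref{mori}, together with the last three theorems, proves the following.

\begin{theorem}\label{main}
A projective variety $X$ of dimension $n\ge3$ with $\bQ$-factorial terminal singularities is nef del Pezzo if and only if it arises by $k\ge0$ successive blow-ups of admissible points from a del Pezzo variety of Picard number one, a $\bP_{n-2}$-bundle as in Theorem~\ref{A}, or a quadric bundle as in Theorem~\ref{B}. Each blow-up lowers the degree by one.

In particular, those of degree zero are:
\begin{enumerate}
\item $\bP(\sF)$ over a rational surface, with $\sF$ as in \ref{bundles}\,(I) and $\deg\sL=0$, or with $\sF$ as in \ref{bundles}\,(II);
\item the quadric bundles \ref{B}\,(3) and (4) over $\bP_1$;
\item the blow-ups of almost del Pezzo varieties of degree one in an admissible point;
\item the bundles \ref{A}\,(2) over a surface with numerically trivial canonical class;
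\item the bundles \ref{A}\,(3) over an elliptic ruled surface;
\item the quadric bundles \ref{B}\,(5) over an elliptic curve.
\end{enumerate}
\end{theorem}

We deduce the analogue in degree zero of the first part of Theorem~\ref{known}.

\begin{corollary}
Let $X$ be a rationally connected nef del Pezzo variety of degree zero, with arbitrary canonical singularities. Then $h^0(H)$ is $n-1$ or $n$, and it is $n$ if and only if $H$ is spanned.
\end{corollary}

\begin{proof}
After a crepant modification we are in one of the cases (1)--(3) above. For (1), see Theorem~\ref{bundles}. For (2), use $h^0(H)=h^0(\sE)$ and the description of the base locus. In (3), if $p=x_0$, then $H$ is spanned by $n$ sections. Otherwise $h^0(H)=n-1$, and $H$ is not spanned because $H^{n-1}\cdot E=1$.
\end{proof}

\begin{remark}
If in \ref{bundles}\,(I) the curve $C$ is smooth and $\sL$ is a non-torsion bundle of degree zero, then $H$ is not semiample. In case (II) the base locus of $|H|$ is the surface $\bP(\sO_Y)$. For $n=3$ it is a fixed divisor.
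\end{remark}

Finally we remove projectivity. For this, and nowhere else, we use the following theorem \cite[Corollary 1.6]{MWWZ}: a compact K\"ahler manifold with nef anticanonical bundle admits a locally trivial fibration with rationally connected fibers over a compact K\"ahler manifold with $c_1=0$.

\begin{theorem}\label{kahler}
Let $X$ be a non-projective compact K\"ahler manifold of dimension $n\ge3$. Then $-K_X=(n-1)H$ for a nef line bundle $H$ with non-zero real Chern class if and only if $X=\bP(\sF)$, where $\sF$ is a numerically flat bundle of rank $n-1$ with trivial determinant on a non-projective K3 surface or two-dimensional torus.
\end{theorem}

\begin{proof}
These bundles clearly have the stated property. Conversely, let $\phi\colon X\to Y$ be the fibration just quoted. Its fiber $F$ is projective and has positive dimension. If $\dim Y\le1$, then $X$ has no holomorphic $2$-forms and is projective. So $\dim F\le n-2$.

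As $-K_F=(n-1)H|_F$, an extremal ray of $F$ has length at least $n-1\ge\dim F+1$. By the Ionescu--Wi\'sniewski inequality \cite{Wi} it contracts $F$ to a point, and Kobayashi--Ochiai gives $(F,H|_F)=(\bP_{n-2},\sO(1))$. Thus $X=\bP(\sF)$, with $\sF=\phi_*H$ nef and $\det\sF=-K_Y$. The surface $Y$ is not projective, so it is a K3 surface or a torus, and $\sF$ is numerically flat.
\end{proof}

\section{Deformation classes}

From now on all nef del Pezzo manifolds are smooth, projective and rationally connected. By Theorem~\ref{known} this includes all almost del Pezzo manifolds. A {\it family} is a proper holomorphic submersion onto a connected manifold, all of whose fibers are such manifolds. {\it Deformation equivalence} is the equivalence relation generated by families.

Recall that a rational surface with nef anticanonical bundle is either obtained from $\bP_2$ by $9-e$ successive blow-ups, where $0\le e\le9$, or is one of $\bP_1\times\bP_1$ and $\bF_2$. We say that it is of type $S_e$ or $S_8'$, respectively. We introduce the following {\it basic types} of nef del Pezzo manifolds, with $\delta$ denoting the degree.
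\begin{enumerate}
\item $V_\delta$: del Pezzo manifolds with $\rho=1$. Here $1\le\delta\le4$, or $\delta=5$ and $n\le6$, or $\delta=8$ and $n=3$.
\item $Q_\delta$: quadric bundles over $\bP_1$ with $\rho=2$. Here $0\le\delta\le4$, or $\delta=5$ and $n\le5$.
\item $P(S,c)$: the manifolds $\bP(\sF)$ over a surface $Y$ of type $S$, with $\det\sF=-K_Y$ and $c_2(\sF)=c$. Here $S$ is one of the eleven types above, $e=K_Y^2$, $0\le c\le e$, $c\ne1$, and $\delta=e-c$. For $n=3$ we omit $P(S_9,2)$.
\end{enumerate}
A nef del Pezzo manifold has {\it type} $(\tau,k)$ if it arises from a manifold of basic type $\tau$ by $k$ successive blow-ups of points. Its degree is $\delta-k$, so $0\le k\le\delta$.

\begin{theorem}\label{def}
Every rationally connected nef del Pezzo manifold has exactly one type, and every pair $(\tau,k)$ with $0\le k\le\delta$ occurs. For two such manifolds of dimension $n$, the following are equivalent:
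\begin{enumerate}
\item they have the same type;
\item they are deformation equivalent;
\item there is an isomorphism of their graded integral cohomology rings which preserves the orientation and $c_1$.
\end{enumerate}
The number of classes is $254$ for $n=3$, $253$ for $n=4,5$, $247$ for $n=6$, and $241$ for $n\ge7$. Of these, respectively $65$, $65$, $64$ and $63$ have degree zero.
\end{theorem}

We first show that each type is connected, and then that different types can be told apart.

\begin{proposition}\label{conn}
Each type is non-empty, and its members are deformation equivalent.
\end{proposition}

\begin{proof}
For $V_\delta$ this is contained in Theorem~\ref{known}.

\medskip\noindent{\bf (A) The type $P(S,c)$.}
Scaling the extension class joins a bundle \ref{bundles}\,(II) to $\sG\oplus\sO_Y$ through nef bundles. So we may assume that $\sF$ is as in (I).

Let $c=0$. By Corollary~\ref{c2}, $\sF=\sO_Y(-K_Y)\oplus\sO_Y^{r-1}$, and it suffices to connect the surfaces while keeping $-K_Y$ nef. The surface $\bF_2$ deforms to $\bP_1\times\bP_1$. The iterated blow-ups of $\bP_2$ in $9-e$ points form a family over a smooth irreducible variety. Over a dense Zariski open subset, the points are distinct and lie on a smooth cubic, so $-K_Y$ is nef there. Any other point of the base is the center of a small disc which otherwise lies in this subset.

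Let $c\ge2$. Then $e\ge2$, so $|-K_Y|$ has a smooth member. Use the description \eqref{dual}, and move $C=C_0$ in a pencil $C_t$ with $C_t$ smooth for small $t\ne0$. The line bundle $\sM$ extends, as $H^2(\sO_C)=0$. Its $r$ spanning sections extend, as $H^1(\sM)=0$. We obtain bundles $\sF_t$, and these are nef because $\sL_t$ has degree $\delta\ge0$ on the irreducible curve $C_t$. So we may assume that $C$ is smooth.

The pairs $(Y,C)$ with $Y$ of type $S_e$ and $C$ smooth are given by a smooth plane cubic and $9-e$ ordered points on it, not necessarily distinct. They form a connected family. The pairs of type $S_8'$ are also connected: $C$ follows a deformation of $\bF_2$ to $\bP_1\times\bP_1$, since $H^1(-K_{\bF_2})=0$. For each pair, $\sM$ is an arbitrary point of the connected variety $\operatorname{Pic}^c(C)$. The spanning $r$-tuples form a non-empty Zariski open subset of $H^0(\sM)^r$, a vector space of constant dimension $rc$. All these data give nef bundles. This proves both existence and connectedness.

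\medskip\noindent{\bf (B) The type $Q_\delta$.}
Suppose first that $\sE$ is the balanced bundle of rank $n+1$ and degree $\delta-2$. By Theorem~\ref{B}, the smooth members of $|2H+(4-\delta)F|$ on which $H$ is nef form a Zariski open set. For $\delta\le4$ the system is spanned, so this set is non-empty by Bertini's theorem, applied on $\bP(\sE)$ and on $\bP(\sE^-)$.

For $\delta=5$ we have $\sE=\sO(1)^3\oplus\sO^{n-2}$, with fiber coordinates $x_1,x_2,x_3$ and $y_1,\dots,y_{n-2}$. The base locus of the system is $\{x_1=x_2=x_3=0\}$. Since $n-2\le3$, there is the member $\sum_{j=1}^{n-2}x_jy_j=0$, which is smooth along the base locus. So the general member is smooth.

These manifolds have $\rho=2$. Indeed, all fibers have corank at most one: on a vertex of positive dimension the derivative of $q$ along the base would have a zero, giving a singular point of $X$. So the fibers are irreducible, and it suffices to find one with $b_2=1$. For $n\ge4$ take a smooth fiber. For $n=3$ the discriminant has degree $12-2\delta>0$, and we take a quadric cone.

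Now let $X\subset\bP(\sE)$ be any manifold of type $Q_\delta$. By \eqref{neg} and $\delta\le5$, all summands of $S^2\sE\otimes\sO(4-\delta)$ have degree at least $-1$, so its $H^1$ vanishes. Hence $q$ extends to a deformation $\sE_t$ of $\sE$ which is balanced for $t\ne0$. The resulting $X_t$ are smooth for small $t$. If $H$ is not nef on $X_t$ for some $t\ne0$, the proof of Theorem~\ref{B} gives a curve $\Gamma\subset X_t$ with $H\cdot\Gamma<0$ and $F\cdot\Gamma\le2$. These curves have bounded degree. If they existed for arbitrarily small $t$, a limit cycle would have negative $H$-degree on $X$. So $H$ is nef on $X_t$ for all small $t$.

\medskip\noindent{\bf (C) Blow-ups.}
Let $\X\to T$ be a family of degree at least one, and let $U\subset\X$ be the set of points which are admissible in their fiber. We know that $U$ meets every fiber. We claim that its complement is a closed analytic subset. This is local on $T$, so we may assume that $H$ extends to $\X$. By Kawamata--Viehweg vanishing, the sections of its positive multiples extend from the fibers. Condition (a) fails exactly where the relative anticanonical morphism has positive local fiber dimension. Condition (b) fails exactly where the map from the rank $n$ bundle of sections of $H$ to the bundle of relative $1$-jets of $H$ is not injective. This proves the claim.

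Thus $U$ is connected, and by Theorem~\ref{C} the manifolds $\Bl_p(\X_t)$ with $p\in U$ form a family. The assertion for $(\tau,k)$ follows by induction on $k$.
\end{proof}

\begin{proposition}\label{coh}
If $X$ has type $(\tau,k)$, then $\tau$ and $k$ are determined by the oriented ring $H^*(X,\bZ)$ and the class $c_1(X)$.
\end{proposition}

\begin{proof}
As $H^2(X,\bZ)$ is torsion free, $c_1(X)$ determines $H$. Call $\epsilon\in H^2(X,\bZ)$ {\it exceptional} if
\[H^{n-1}\epsilon=1,\qquad H^{n-2}\epsilon^2=-1,\qquad \dim\bigl(\epsilon\cdot H^2(X,\bQ)\bigr)=1.\]
For such a class put $\lambda(\beta)=H^{n-2}\epsilon\beta$. Then $\epsilon\beta=\lambda(\beta)\,\epsilon H$ for all $\beta\in H^2(X,\bQ)$, and therefore
\begin{equation}\label{lambda}
\epsilon\beta_1\cdots\beta_{n-1}=\lambda(\beta_1)\cdots\lambda(\beta_{n-1}),\qquad\lambda(H)=1,\qquad\lambda(\epsilon)=-1.
\end{equation}

\medskip\noindent{\bf (1) A manifold of basic type has no exceptional class.}
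For $V_\delta$ we would get $\epsilon=-H$, contradicting $H^{n-1}\epsilon=1$. For $Q_\delta$ write $\epsilon=aH+bF$. From $F^2=0$ and \eqref{lambda} we get $2a=\lambda(F)=0$. Then $\lambda(\epsilon)=0$, a contradiction.

For $P(S,c)$ write $\epsilon=aH+\beta_0$ with $\beta_0\in H^2(Y,\bZ)$. By \eqref{lambda},
\[\lambda(\beta)\lambda(\beta')=a\,(\beta\cdot\beta')_Y\qquad\text{for }\beta,\beta'\in H^2(Y,\bZ).\]
If $a=0$, then again $\lambda(\epsilon)=0$. So $a\ne0$, the intersection form of $Y$ has rank one, and $Y=\bP_2$. Let $h$ be the class of a line, $\beta_0=bh$ and $l=\lambda(h)\in\bZ$. Then $l^2=a\ne0$, and $h^3=0$ forces $n=3$ by \eqref{lambda}. From $-1=\lambda(\epsilon)=l(l+b)$ we get $l=\pm1$, $a=1$ and $b=-2l$. Next, $l=H\epsilon h=3-2l$, so $l=1$. Finally $1=H^2\epsilon=\delta-6$. Thus $c=2$, which is the omitted case.

\medskip\noindent{\bf (2) The number $k$.}
Let $X_0$ be the manifold of basic type from which $X$ arises, and let $E_1,\dots,E_k$ be the total transforms of the exceptional divisors. Then
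\[H^{2j}(X,\bZ)=H^{2j}(X_0,\bZ)\oplus\bigoplus_i\bZ E_i^j\qquad(j=1,2),\]
and $E_i$ annihilates $H^2(X_0,\bZ)$ and all $E_{i'}$ with $i'\ne i$. Each $E_i$ is exceptional. Conversely, let $\epsilon=\alpha+\sum a_iE_i$ be exceptional. We have
\[\epsilon\cdot H^2(X,\bQ)=\alpha\cdot H^2(X_0,\bQ)\oplus\bigoplus_i\bQ\,a_iE_i^2,\]
and by hard Lefschetz the first summand is non-zero if $\alpha\ne0$. So exactly one of $\alpha,a_1,\dots,a_k$ is non-zero. By (1) it is not $\alpha$, and hence $\epsilon=E_i$ for some $i$. We thus recover $k$, the class $H+\sum E_i$, and $H^2(X_0,\bZ)$ as the annihilator of the $E_i$, together with all products of its elements. We may therefore assume $X=X_0$.

\medskip\noindent{\bf (3) The basic type.}
We know $\rho$ and $\delta$. For $P(S,c)$ they give $e=11-\rho$ and $c=e-\delta$. Only two ambiguities remain.

The first is between $Q_\delta$ and $P(S_9,c)$. On $Q_\delta$ the non-zero class $F$ has square zero. On $P(S_9,c)$ there is no such class. For $n\ge4$ the classes $H^2,Hh,h^2$ are independent. For $n=3$ the only relation is $H^2-3Hh+ch^2=0$, whose discriminant $9-4c$ is non-zero.

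The second is between $P(S_8,c)$ and $P(S_8',c)$. The form $H^{n-2}\beta\beta'$ on $H^2(Y,\bZ)$ is odd for $S_8$ and even for $S_8'$. So it suffices to recover the subspace $H^2(Y,\bQ)$. For $n\ge4$ it is the span of the classes with square zero. For $n=3$ and $\beta\in H^2(Y,\bQ)$ we have
\[\bigl(a(H+\tfrac12K_Y)+\beta\bigr)^3=a\bigl((2-c)a^2+3(\beta^2)_Y\bigr).\]
If $c\ne2$, the second factor is an irreducible quadratic form, so $H^2(Y,\bQ)$ is the only hyperplane on which the cubic form vanishes. If $c=2$, then $H^3=6$, and the form $H\alpha\alpha'$ on all of $H^2(X,\bZ)$ is odd for $S_8$ and even for $S_8'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{def}]
By Theorem~\ref{main}, $X$ is an iterated blow-up of a manifold $X_0$ which has $\rho=1$, or has an extremal contraction of type (A) or (B) onto a rational base. In the first case $X_0$ has type $V_\delta$.

In case (A), Corollary~\ref{c2} gives the range of $c$. If $n=3$, $Y=\bP_2$ and $c=2$, then $\sF=\sO(2)\oplus\sO(1)$, see \cite[Theorem 1]{Oh}. So $X_0=\Bl_p(\bP_3)$, which has type $(V_8,1)$.

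In case (B) the general fiber is smooth, and the discriminant has degree $4n-(n-1)\delta\ge0$, as in \eqref{disc}. This gives the stated range of $\delta$, apart from the possibility $(n,\delta)=(3,6)$. There all fibers would be smooth quadric surfaces, so that $\rho=3$, which is excluded.

Hence every $X$ has a type. Proposition~\ref{coh} shows that it is unique and that (3) implies (1). Proposition~\ref{conn} gives existence and shows that (1) implies (2). By Ehresmann's theorem, (2) implies (3).

It remains to count. A basic type of degree $\delta$ contributes $\delta+1$ classes, exactly one of which has degree zero. A type of surface with $K_Y^2=e$ therefore contributes $e+1+\binom e2$ classes, of which $\max(e,1)$ have degree zero. Summing over $e=0,\dots,9$, with $e=8$ taken twice, gives $212$ and $54$. The types $V_1,\dots,V_4$ add $14$ and $4$, and $Q_0,\dots,Q_4$ add $15$ and $5$. This makes $241$ and $63$ for $n\ge7$. The type $V_5$ for $n\le6$ and the type $Q_5$ for $n\le5$ each add $6$ and $1$. For $n=3$ we add $9$ and $1$ for $V_8$, and remove $8$ and $1$ for $P(S_9,2)$.
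\end{proof}

\begin{remark}
By condition (3), manifolds of different types cannot be joined even by deformations along which $-K_X$ ceases to be nef. On the other hand, different types may well be related by flops, as the links in \cite{JP} and \cite{KP} show.
\end{remark}

\end{document}
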